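\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{tikz}

\renewcommand{\setminus}{{\smallsetminus}}
\newcommand{\bdy}{{\partial}}
\newcommand{\tw}{{\rm tw}}
\newcommand{\wX}{\widetilde{X}}
\def\co{\colon\thinspace}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}

\begin{document}
\title[Twisted checkerboard surfaces are essential]{A short proof that twisted checkerboard surfaces are essential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lackenby and Purcell modified the checkerboard surfaces of a hyperbolic alternating link in its long twist regions, and proved that the resulting immersed surfaces are essential. In this paper, we give a short proof of their theorem. We replace the surface by a graph in the Dehn complex of the link, and use a cancellation argument in a tree to show that no reduced path in this graph closes up in the universal cover. For the two versions of the surface, the number of crossings required of a long twist region drops from $54$ and $91$ to $26$ and $37$.
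\end{abstract}

\maketitle

\section{Introduction}

The checkerboard surfaces of a prime alternating diagram are essential \cite{aumann, menasco-thist}, but their complexity grows with the number of crossings. Lackenby and Purcell introduced immersed substitutes, the twisted checkerboard surfaces, whose complexity is controlled by the number of twist regions. They proved that these are essential too \cite{lp:twisted}, and used them to estimate the cusp volumes of alternating knots \cite{lp:cusp}. Bavier extended their method to alternating knots on surfaces of higher genus \cite{bavier}.

The proof in \cite{lp:twisted} pulls three surfaces back to a supposed compressing disk. A counting argument finds many adjacent bigons in the resulting planar graph, and a long case analysis shows that they cannot occur.

The purpose of this paper is to give a shorter proof, with smaller constants. We work in the diagram of the original link throughout. The blue twisted surface has an explicit spine, and we follow a reduced path in this spine as it crosses the lifts of the ordinary red checkerboard surface. The path may cross a lift and come straight back. However, it must then have followed a crossing circle for a long way, and this produces a point that the neighboring parts of the path cannot reach. Consequently the path never closes up. The only tools quoted are Dehn's presentation of a link group and the basic theory of graphs of spaces.

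We begin by recalling the construction, so that the results can be stated.

\subsection{Definitions}

A link diagram is \emph{prime} if no simple closed curve that meets it transversely in just two points of its edges has crossings on both sides. A \emph{twist region} is a maximal chain of bigons joined end to end, or a crossing that lies on no bigon. The diagram is \emph{twist reduced} if, whenever a simple closed curve meets it in just two crossings and passes between opposite regions at each, one side of the curve contains only a chain of bigons.

Throughout, $K$ denotes a hyperbolic link together with a prime, twist reduced, alternating diagram. The regions of the diagram are colored blue and red in checkerboard fashion. We write $N(\cdot)$ for a regular neighborhood, and $M = S^3\setminus{\rm int}(N(K))$.

\subsection{Twisted surfaces}

Fix an integer $N_\tw$, and let $i=0$ or $2$. For each twist region with $c\geq N_\tw$ crossings, write
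\[ c = 2n+k, \qquad \mbox{where } k\in\{0,1\} \mbox{ if } i=0, \mbox{ and } k\in\{1,2\} \mbox{ if } i=2. \]
Delete $2n$ consecutive crossings from the twist region, sparing one end crossing if $k=1$ and both if $k=2$. Call the new diagram $K_i$. At each place where crossings were deleted, surround the two strands by a \emph{crossing circle} $C$, bounding a \emph{crossing disk} perpendicular to the projection sphere. We call $C$ blue or red according to the color of the regions that it punctures.

Let $B_i$ be the part of the blue checkerboard surface of $K_i$ lying outside the solid tori $N(C)$. Performing $n$ full twists along each crossing disk restores the deleted crossings, and carries $B_i$ into $M$. If $C$ is blue, the two meridians in which $B_i$ met $\bdy N(C)$ become curves running once meridionally and $n$ times longitudinally. Together they meet each meridian disk of $N(C)$ in $2n$ points. Join opposite points by diameters. These diameters sweep out an immersed $I$--bundle, which is an annulus for $n$ odd and a pair of M\"obius bands for $n$ even.

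\begin{define}[\cite{lp:twisted}]
The blue \emph{twisted checkerboard surface} $S_{B,i}$ is obtained by attaching these $I$--bundles to $B_i$. Its immersion is denoted $f\co S_{B,i}\to M$.
\end{define}

We prove the following two theorems. If $S_{B,i}$ is disconnected, they apply to each component. The colors may be exchanged, so they also hold for the red twisted surface.

\begin{theorem}\label{thm:injective}
Suppose that $i=0$ and $N_\tw\geq 26$, or that $i=2$ and $N_\tw\geq 37$. Then $f\co S_{B,i}\to M$ is $\pi_1$--injective.
\end{theorem}

The map $f$ is \emph{boundary--$\pi_1$--injective} if an arc in $S_{B,i}$ with endpoints on $\bdy S_{B,i}$ can be homotoped into $\bdy S_{B,i}$ whenever its image can be homotoped into $\bdy M$, both homotopies fixing endpoints.

\begin{theorem}\label{thm:boundary}
Under the same hypotheses, $f$ is boundary--$\pi_1$--injective.
\end{theorem}

These are the main theorems of \cite{lp:twisted}, where they are proved for $N_\tw\geq 54$ if $i=0$ and $N_\tw\geq 91$ if $i=2$. The classification of homotopic arcs in \cite[Section~7]{lp:twisted} is a further result, which we do not reprove.

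From now on we assume the hypotheses of Theorem~\ref{thm:injective}. They give $n\geq 13$ if $i=0$ and $n\geq 18$ if $i=2$. All we will use is that, at each blue crossing circle,
\begin{equation}\label{eqn:n}
n\geq 5k+8.
\end{equation}

\subsection{Acknowledgements}

Several ideas below are borrowed. The red checkerboard surface is already an auxiliary surface in \cite{lp:twisted}, and our Lemma~\ref{lemma:thick} has a role like that of the analysis of triangles and squares in \cite[Section~5]{lp:twisted}. No result of that paper is used. The good behavior of the Dehn complex of a prime alternating diagram was discovered by Weinbaum \cite{weinbaum}, and its structure as a graph of graphs was exploited by Wise \cite{wise}; see \cite[Section~3]{bering-futer} for an exposition. Sakai and Sakuma, following Agol, study subgroups generated by two meridians by treating checkerboard surfaces as hyperplanes \cite{sakai-sakuma}. The cancellation argument at the end of Section~\ref{sec:graphs} is modeled on Nielsen's method for free groups \cite[Section~I.2]{lyndon-schupp}. The deduction of Theorem~\ref{thm:boundary} from Theorem~\ref{thm:injective} is a known argument, found for example in \cite[Lemma~2.1]{hrw}.

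\section{From surfaces to graphs}\label{sec:graphs}

In this section we turn Theorem~\ref{thm:injective} into a statement about paths in a square complex. We then prove it, assuming one proposition.

Let $G$ be the blue checkerboard graph of $K$, drawn on the projection sphere. Its vertices, edges and faces correspond to the blue regions, the crossings and the red regions. As $K$ is hyperbolic, its diagram is connected, has more than one crossing, and does not represent a $(2,q)$--torus link. Primeness then implies that the four regions at a crossing are distinct, and that two regions share at most one edge of the diagram. Thus $G$ is connected and has no loops, each edge borders two distinct faces, and each face is bounded by an embedded cycle.

A blue crossing circle punctures two blue regions $b$ and $b'$, and its twist region gives $c$ parallel edges of $G$ between them. No other edge joins $b$ to $b'$, because the diagram is twist reduced. In particular, different blue crossing circles determine different pairs $\{b,b'\}$.

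\subsection{The Dehn complex}

The \emph{Dehn complex} $X\subset M$ has two vertices, $p_+$ above the diagram and $p_-$ below it. They are joined by one edge through each region, and we give this edge the name and color of the region. At each crossing there is a square, lying like a saddle between the two strands. Its sides are the edges of the four surrounding regions, in cyclic order. Two opposite corners are at $p_+$, over the two ends of the understrand. The other two are at $p_-$, beneath the two ends of the overstrand.

The inclusion of $X$ into $M$ induces an isomorphism of fundamental groups. This is Dehn's presentation; see \cite[Chapter~II.5]{bridson-haefliger}. The graph $G$ lies in $X$, with its vertices at the midpoints of the blue edges and its edges running across the squares.

\begin{lemma}\label{lemma:corners}
Let $r$ be a red region.
\begin{enumerate}
\item\label{itm:unique} If a blue region $b$ is adjacent to $r$, then at each of $p_+$ and $p_-$ exactly one corner of a square lies between the edges $b$ and $r$. Otherwise none does.
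\item\label{itm:orient} The cycle $\bdy r$ in $G$ can be oriented so that, for every vertex $b$ on it, the corner at $p_+$ belongs to the edge of $\bdy r$ leaving $b$, and the corner at $p_-$ belongs to the edge entering $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adjacent regions share exactly one edge of the diagram. By alternation, this edge passes under at one end, giving the corner at $p_+$, and over at the other, giving the corner at $p_-$. If each edge of the diagram is directed from its over end to its under end, then the edges around $r$ are coherently directed. This gives the orientation in \eqref{itm:orient}.
\end{proof}

Let $X_B$ be the union of the blue edges. Let $R$ be the graph formed by the midlines that join the red sides of the squares; it is a spine of the red checkerboard surface. Then $X$ is obtained from $X_B$ by attaching an $I$--bundle over $R$ along its $\bdy I$--bundle. By Lemma~\ref{lemma:corners}\eqref{itm:unique}, the attaching map is an immersion of graphs, and so is $\pi_1$--injective. The theory of graphs of spaces \cite[Section~4]{scott-wall} therefore describes the universal cover $\wX$ as follows.
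\begin{itemize}
\item The components of the preimages of $X_B$ and of $R$ are trees. We call them \emph{blue trees} and \emph{walls}, respectively.
\item The squares meeting a wall $W$ form a product $W\times[0,1]$. Its two \emph{sides} $W\times\{0\}$ and $W\times\{1\}$ are subtrees of blue trees. (They are embedded because an immersion of trees is injective.)
\item The graph $\mathcal{T}$ with a vertex for each blue tree and an edge for each wall is a tree.
\end{itemize}
Each red edge of $\wX$ meets exactly one wall. When a wall has been specified and $A$ is a subset of one side, $A^*$ denotes the parallel copy of $A$ in the other side.

The \emph{label} of an edge or square of $\wX$ is the corresponding region or crossing. Distinct edges at a vertex have distinct labels. A \emph{node} is the midpoint of a blue edge of $\wX$, and carries the label of that edge. A \emph{step} is a segment of a blue tree that joins two nodes and contains just one vertex. A step is \emph{multiple} if the labels of its nodes are joined by more than one edge of $G$. Finally, if $v$ is a path in a blue tree, $[v]$ denotes the geodesic in that tree with the same endpoints.

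\subsection{A spine for the twisted surface}

\begin{define}\label{def:spine}
Define a graph $\Gamma$ and a map $g\co\Gamma\to X$ as follows. Start with $G\subset X$, and remove the edges corresponding to crossings deleted at blue crossing circles. Call the remaining edges \emph{horizontal}. Next, consider a blue crossing circle, puncturing $b$ and $b'$, and orient the loop $b\cup b'$ of length two in $X$. Add two \emph{vertical} edges to the graph, one starting at the vertex $b$ and one at $b'$, each running for length $n$ in the positive direction around this loop. They form a cycle of two edges if $n$ is odd, and two disjoint loops if $n$ is even. Do this for every blue crossing circle.
\end{define}

\begin{lemma}\label{lemma:spine}
There is a homotopy equivalence $\Gamma\to S_{B,i}$ whose composition with $f$ is homotopic in $M$ to $g$.
\end{lemma}

\begin{proof}
Let $B$ be the blue checkerboard surface of $K$. At each crossing circle $C$, take the twisting to be supported in a thin product neighborhood of the crossing disk. If $C$ is red, then $B_i$ meets this neighborhood in a band, and twisting turns the band into the corresponding part of $B$. If $C$ is blue, then $B_i$ meets it in two rectangles, each with one side along the link and the opposite side on $\bdy N(C)$. Collapse each rectangle from its side along the link onto its other three sides.

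This deformation retracts $S_{B,i}$ onto the union of the $I$--bundles and a subsurface $B'$ of $B$. The subsurface consists of a disk in each blue region and a band for each horizontal edge, so its spine is the horizontal part of $\Gamma$. It is glued to the $I$--bundle at $C$ along two arcs, one in $b$ and one in $b'$. Up to homotopy, we may glue at a single point of each arc instead.

Give $\bdy N(C)$ a longitudinal coordinate $\theta\in\mathbb{R}/2\mathbb{Z}$ and a meridional coordinate $\phi\in\mathbb{R}/2\pi\mathbb{Z}$. Choose them so that the projection sphere is met at $\theta=0$ and $\theta=1$, and so that the longitude $\phi=0$ faces away from the crossing disk. Twisting fixes this longitude, and we take the gluing points to be $(0,0)$ and $(1,0)$. After an isotopy fixing these points, the two twisted curves are $\theta=\pm n\phi/\pi$ and $\theta=1\pm n\phi/\pi$. So a diameter turns through an angle $\pi/n$ each time it travels halfway around $C$. A diameter through a gluing point therefore next meets a gluing point after exactly $n$ half circuits. The core of the $I$--bundle covers $C$ with total degree $n$. Hence, when the $I$--bundle is retracted to its core, the gluing points divide the core into two arcs, each making $n$ half circuits of $C$.

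Finally, slide the gluing points through the disks of $B'$ to the vertices $b$ and $b'$ of $G$. One half of $C$ lies above the diagram and the other below, so this extends to a homotopy of $C$ onto the loop $b\cup b'$. The two arcs become the vertical edges.
\end{proof}

An edge path in $\Gamma$ is \emph{reduced} if it never backtracks. A \emph{vertical path} is a lift to $\wX$ of a reduced path, possibly constant, that uses only vertical edges. It lies in a blue tree. It is divided into \emph{runs}, which are the maximal subpaths belonging to a single crossing circle. A run is a geodesic, its number of steps is a positive multiple of the relevant $n$, and its nodes are labeled alternately $b$ and $b'$.

\begin{lemma}\label{lemma:vertical}
Let $v$ be a nonconstant vertical path.
\begin{enumerate}
\item\label{itm:survive} The geodesic $[v]$ contains every node in the interior of every run. In particular, $v$ is not closed.
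\item\label{itm:multiple} Of any two consecutive steps of $[v]$, at least one is multiple.
\end{enumerate}
\end{lemma}

\begin{proof}
Consecutive runs have different pairs of labels, so the nodes just before and just after their junction are distinct. Thus at a junction, $v$ either goes straight on, or backtracks along half an edge and no further. In the second case, removing the backtrack replaces the two steps at the junction by one new step. Doing this at all such junctions yields $[v]$. Each run has at least three steps, so no two new steps are consecutive. All other steps belong to runs, and so are multiple.
\end{proof}

\subsection{Cancellation}

A lift of a horizontal edge crosses one wall, from a node $e$ to the node $e^*$. The next proposition controls paths that cross a wall and come straight back. It is proved in Section~\ref{sec:columns}.

\begin{prop}\label{prop:barrier}
Let $xvx'$ be a lift of a reduced path in $\Gamma$, where $v$ is vertical, and $x$ and $x'$ are horizontal edges crossing the same wall $W$. Let $a=[v]^*$, the geodesic joining the endpoints of $xvx'$. Then there is a node $m$ in the interior of $a$ such that the following hold for every vertical path $u$ starting at an endpoint of $a$.
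\begin{enumerate}
\item\label{itm:miss-path} The node $m$ does not lie on $[u]$.
\item\label{itm:miss-wall} If $u$ ends on a side $F'$ of a wall other than $W$, then $m$ does not lie on $F'$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:injective}, assuming Proposition~\ref{prop:barrier}]
If the theorem fails, then by Lemma~\ref{lemma:spine} some nonconstant reduced path in $\Gamma$ lifts to a closed path $\gamma$ in $\wX$. By Lemma~\ref{lemma:vertical}\eqref{itm:survive}, $\gamma$ crosses a wall, so it projects to a nonconstant closed path in $\mathcal{T}$.

Root $\mathcal{T}$ at the blue tree where $\gamma$ starts. Choose a visit of $\gamma$ to a blue tree as far as possible from the root, and let $V$ be the parent of that tree. Take the maximal subpath that includes this visit and meets no blue trees except $V$ and its children. It has the form
\[ u_0\,(x_1v_1x_1')\,u_1\cdots(x_sv_sx_s')\,u_s, \qquad s\geq 1. \]
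Here each $u_j$ is a vertical path in $V$, each $v_j$ is a vertical path in a child of $V$, and $x_j$ and $x_j'$ both cross the wall $W_j$ leading to that child. Proposition~\ref{prop:barrier} provides a node $m_j$ in the interior of the geodesic $a_j=[v_j]^*\subset V$.

Let $a_0=a_{s+1}$ be the geodesic in $V$ between the endpoints of the subpath. If $V$ is the root, this is a point. Otherwise it lies in a side of the wall leading to the parent of $V$, and this wall is none of $W_1,\dots,W_s$.

We claim that $m_j\notin[u_j]\cup a_{j+1}$ for $1\leq j\leq s$. This is immediate from Proposition~\ref{prop:barrier}, unless $j<s$ and $W_{j+1}=W_j$. In that case we still have $m_j\notin[u_j]$, and we apply the proposition also to $x_j'u_jx_{j+1}$. It gives a node in the interior of $[u_j]^*$ that lies on neither $[v_j]$ nor $[v_{j+1}]$. These two geodesics contain opposite ends of $[u_j]^*$, so the node separates them. Hence they are disjoint, and so are their parallel copies $a_j$ and $a_{j+1}$. This proves the claim. By symmetry, $m_j\notin a_{j-1}\cup[u_{j-1}]$.

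The connected sets $a_{j-1}\cup[u_{j-1}]$ and $[u_j]\cup a_{j+1}$ thus avoid $m_j$, and they contain opposite ends of $a_j$. So $m_j$ separates $a_{j-1}$ from $a_{j+1}$ in the tree $V$. Choose any point $m_0=m_{s+1}$ of $a_0$. Then the geodesics joining $m_0,m_1,\dots,m_{s+1}$ in turn fit together without backtracking. They form a geodesic of positive length from $m_0$ to itself, which is impossible in a tree.
\end{proof}

\section{The diagram around a crossing circle}\label{sec:diagram}

It remains to prove Proposition~\ref{prop:barrier}. In this section we collect the facts about the planar graph $G$ that the proof needs.

Fix a blue crossing circle, puncturing $b$ and $b'$, whose twist region has $c$ crossings. In each face of $G$ incident to both $b$ and $b'$, draw an arc from $b$ to $b'$. These arcs cut the sphere into cyclically ordered disks, which we call \emph{lunes}. Each edge of $G$ lies in one lune, and each vertex other than $b$ and $b'$ is interior to one lune. Every lune contains a path in $G$ from $b$ to $b'$, namely part of the boundary of the face containing either of its arcs. A lune is \emph{thin} if it contains an edge joining $b$ to $b'$, and \emph{thick} otherwise.

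\begin{lemma}\label{lemma:lunes}
The following statements hold, and remain true with $b$ and $b'$ exchanged.
\begin{enumerate}
\item\label{itm:thin} There are exactly $c$ thin lunes. They are consecutive, and each contains just one edge. There is at least one thick lune.
\item\label{itm:interior} An edge at $b$ in a thick lune has its other end in the interior of that lune.
\item\label{itm:adjacent} Vertices interior to two adjacent lunes are not joined by an edge. The only face that can be incident to both is the one containing the arc between the lunes.
\item\label{itm:single} Let $z$ be an edge from $b$ to $d$ in a thick lune, and suppose both faces of $z$ are incident to $b'$. Then no other edge joins $b$ to $d$, and no other face is incident to both $b$ and $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The edges from $b$ to $b'$ are exactly those of the twist region, and each has an arc immediately on either side. If all lunes were thin, $K$ would be a $(2,c)$--torus link. This proves \eqref{itm:thin}. Item \eqref{itm:interior} holds because $G$ has no loops.

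For \eqref{itm:adjacent}, note that no edge crosses an arc, and that a face meets the interiors of two lunes only if it contains an arc between them. There are at least three lunes, so adjacent lunes share only one arc.

For \eqref{itm:single}, both faces of $z$ contain arcs, and each has only one corner at $b$. So these arcs leave $b$ immediately on either side of $z$. Hence $z$ is the only edge at $b$ in its lune, and its two faces are the only faces at $b$ meeting the interior of that lune.
\end{proof}

\section{Columns of squares}\label{sec:columns}

We now examine a wall that runs alongside a crossing circle. Keep the notation of Section~\ref{sec:diagram}. Let $F$ be a side of a wall $W$, and consider a geodesic in $F$ whose nodes $e_j$ are labeled alternately $b$ and $b'$. Here $j$ ranges over an interval $J$ of integers.

Each $e_j$ lies on exactly one square of $W\times[0,1]$, and these squares form a column, as on the left of Figure~\ref{fig:columns}. Let $b_j$ and $d_j$ be the labels of $e_j$ and $e_j^*$. Let $z_j$ be the label of the square at $e_j$, so that $z_j$ is an edge of $G$ from $b_j$ to $d_j$. Let $r_j$ be the label of the red edge shared by the squares at $e_j$ and $e_{j+1}$. The face $r_j$ is incident to both $b$ and $b'$, so it contains one of the arcs.

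\begin{figure}[h]
\begin{tikzpicture}[x=2.8cm,y=1.3cm,font=\small]
\foreach \y in {0,1,2} {\draw[red,thick] (0,\y) -- (2,\y);}
\foreach \x in {0,1,2} {\draw[blue,thick] (\x,0) -- (\x,2);}
\foreach \x in {0,1} {\foreach \y in {0.5,1.5} {\fill (\x,\y) circle (1.6pt);}}
\draw[fill=white] (0,0) circle (2.8pt);
\draw[fill=white] (1,1) circle (2.8pt);
\node[left] at (0,0.5) {$e_t$};
\node[left] at (0,1.5) {$e_{t+1}$};
\node[right] at (1,0.5) {$e_t^*$};
\node[right] at (1,1.5) {$e_{t+1}^*$};
\node at (0.5,0.5) {$z_t$};
\node at (0.5,1.5) {$z_{t+1}$};
\node[fill=white,inner sep=2pt] at (0.5,0) {$r_{t-1}$};
\node[fill=white,inner sep=2pt] at (0.5,1) {$r_t$};
\node[fill=white,inner sep=2pt] at (0.5,2) {$r_{t+1}$};
\node[fill=white,inner sep=2pt] at (1.5,1) {$r'_t$};
\node[fill=white,inner sep=2pt] at (1.5,2) {$r'_{t+1}$};
\node at (0.5,-0.45) {$W$};
\node at (1.5,-0.45) {$W'$};
\end{tikzpicture}
\caption{Columns along two walls. The two circled vertices project to the same vertex of $X$.}
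\label{fig:columns}
\end{figure}

\begin{lemma}\label{lemma:rotate}
As $j$ increases, the edges $z_j$ pass through consecutive lunes, always in the same direction.
\end{lemma}

\begin{proof}
The squares at $e_j$ and $e_{j+1}$ have corners at the same vertex of $F$. By Lemma~\ref{lemma:corners}\eqref{itm:orient}, the edges $z_j$ and $z_{j+1}$ leave $b_j$ and $b_{j+1}$ in the same direction around $\bdy r_j$. So they lie on opposite sides of the arc in $r_j$. The sequence cannot turn back, because the two faces $r_{j-1}$ and $r_j$ of $z_j$ are distinct.
\end{proof}

Call an index $j$ \emph{thick} if it is not an end of $J$ and $z_j$ lies in a thick lune. In that case $d_j$ is interior to the lune, and Lemma~\ref{lemma:lunes}\eqref{itm:single} applies to $z_j$.

\begin{lemma}\label{lemma:thick}
Thick indices have the following properties.
\begin{enumerate}
\item\label{itm:not-multiple} If $j$ is thick, then neither of the steps from $e_j^*$ to $e_{j\pm1}^*$ is multiple.
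\item\label{itm:one-wall} A side of a wall $W'\neq W$ contains $e_j^*$ for at most one thick index $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \eqref{itm:not-multiple}, if $z_{j\pm1}$ lies in a thick lune, then no edge joins $d_j$ to $d_{j\pm1}$, by Lemma~\ref{lemma:lunes}\eqref{itm:interior} and \eqref{itm:adjacent}. If it lies in a thin lune, then $d_{j\pm1}=b_j$, and only one edge joins this vertex to $d_j$, by Lemma~\ref{lemma:lunes}\eqref{itm:single}.

Suppose \eqref{itm:one-wall} fails. A side is a subtree, so it then contains $e_j^*,\dots,e_l^*$ for two successive thick indices $j<l$. For $j\leq t<l$, the squares of $W'$ at $e_t^*$ and $e_{t+1}^*$ share a red edge; let $r_t'$ be its label. The face $r_t'$ is incident to $d_t$ and $d_{t+1}$. Moreover $r_t'\neq r_t$, since $W'\neq W$.

If $l=j+1$, this contradicts Lemma~\ref{lemma:lunes}\eqref{itm:adjacent}. Otherwise, $z_{j+1},\dots,z_{l-1}$ are the $c$ edges of the twist region, by Lemmas~\ref{lemma:lunes}\eqref{itm:thin} and~\ref{lemma:rotate}. Hence $d_{t+1}=b_t$ for $j\leq t<l-1$. We show by induction that the second column runs one square behind the first:
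\[ r_t'=r_{t-1} \qquad\mbox{for } j\leq t<l. \]
The face $r_j'$ is incident to $d_j$ and $b_j$, and is not $r_j$. So it is $r_{j-1}$, by Lemma~\ref{lemma:lunes}\eqref{itm:single}. Now suppose that $r_t'=r_{t-1}$, where $t<l-1$. Compare the square of $W$ at $e_t$ with the square of $W'$ at $e_{t+1}^*$. Each has a corner between edges labeled $b_t$ and $r_{t-1}$. These corners are at the circled vertices of Figure~\ref{fig:columns}, which are diagonally opposite in a square and so project to the same vertex of $X$. By Lemma~\ref{lemma:corners}\eqref{itm:unique}, the two squares have the same label. Comparing their other red sides gives $r_{t+1}'=r_t$, as required.

In particular, $r_{l-1}'=r_{l-2}$. This is the bigon between $z_{l-2}$ and $z_{l-1}$, and its only vertices are $b$ and $b'$. But $r_{l-1}'$ is incident to $d_l$, which is interior to a lune. This is a contradiction.
\end{proof}

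Next we show that thick indices must occur when a path returns across a wall. The reason is that the length of a run and the number of deleted crossings are both multiples of $n$.

\begin{lemma}\label{lemma:five}
Let $xvx'$ and $W$ be as in Proposition~\ref{prop:barrier}, and let $F$ be the side of $W$ containing $[v]$. Then $v$ has a run $e_0,\dots,e_{qn}$ such that the column along its intersection with $F$ has at least five thick indices in the range $2\leq j\leq qn-2$.
\end{lemma}

\begin{proof}
The path $v$ is not constant, for otherwise $x'$ would be the reverse of $x$. Say that an end of a run is \emph{blocked} if it lies in $F$, and the square of $W$ there is labeled by a crossing deleted at the crossing circle of that run. The two ends of $v$ are not blocked, since the squares there are crossed by the horizontal edges $x$ and $x'$. A junction is blocked for at most one of its two runs, since they belong to different crossing circles. There are more runs than junctions, so some run has no blocked end.

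Let $e_0,\dots,e_{qn}$ be the nodes of this run, let $C$ be its crossing circle, and let $J$ be the set of $j$ with $e_j\in F$. By Lemma~\ref{lemma:vertical}\eqref{itm:survive}, $J$ contains $1,\dots,qn-1$. Call $j\in J$ \emph{deleted} if $z_j$ is one of the $2n$ crossings deleted at $C$.

We claim that the first index of $J$ is not deleted. If that index is $0$, this is how the run was chosen. If it is $1$ and is deleted, then both faces of $z_1$ are incident to $b$ and $b'$. The square at $e_1$ has a red side ending at the vertex between $e_0$ and $e_1$. By Lemma~\ref{lemma:corners}\eqref{itm:unique}, this red edge spans a square with the blue edge through $e_0$. Hence $e_0\in F$, a contradiction. Similarly, the last index of $J$ is not deleted.

The deleted crossings occupy $2n$ consecutive lunes. So by the claim and Lemma~\ref{lemma:rotate}, the deleted indices come in complete blocks of $2n$, lying strictly between $0$ and $qn$. Their number is a multiple of $n$ smaller than $qn$, and hence is at most $(q-1)n$. Therefore at least $n-3$ of the $qn-3$ indices $2,\dots,qn-2$ are not deleted.

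Taken in order, these indices pass cyclically through the remaining lunes, of which $k$ are thin and at least one is thick. So any $k+1$ successive ones include a thick index. By \eqref{eqn:n}, $n-3\geq 5(k+1)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:barrier}]
Take five thick indices $j$ from Lemma~\ref{lemma:five}, and mark the nodes $e_j^*$. By Lemma~\ref{lemma:vertical}\eqref{itm:survive}, each marked node $e_j^*$ lies on $a=[v]^*$, together with its neighbors $e_{j\pm1}^*$. Let $m$ be the middle one of the five.

Let $u$ be a vertical path starting at an endpoint of $a$. If $[u]$ contained two marked nodes, then it would contain both steps of $a$ at the one nearer to that endpoint. Neither step is multiple, by Lemma~\ref{lemma:thick}\eqref{itm:not-multiple}, and this contradicts Lemma~\ref{lemma:vertical}\eqref{itm:multiple}. So $[u]$ contains at most one marked node. By Lemma~\ref{lemma:thick}\eqref{itm:one-wall}, the same is true of any side $F'$ of a wall other than $W$.

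On the other hand, a connected subset of the blue tree that contains both $m$ and an endpoint of $a$ must contain three marked nodes. Applying this to $[u]$ gives \eqref{itm:miss-path}. Applying it to $[u]\cup F'$, when $u$ ends on $F'$, gives \eqref{itm:miss-wall}.
\end{proof}

Theorem~\ref{thm:injective} is now established.

\section{Boundary--$\pi_1$--injectivity}\label{sec:boundary}

In this section we deduce Theorem~\ref{thm:boundary} from Theorem~\ref{thm:injective}. Since $\bdy M$ consists of tori, the one additional fact needed is the following.

\begin{lemma}\label{lemma:euler}
Every component of $S_{B,i}$ has negative Euler characteristic.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:spine}, we may work with $\Gamma$. Every vertex of $G$ has valence at least two. In passing to $\Gamma$, each blue crossing circle replaces $2n$ edge ends by two at each vertex that it punctures. Such a vertex also meets an edge of $G$ outside that twist region, because there is a thick lune. So in $\Gamma$ all vertices have valence at least two, and punctured vertices have valence at least three.

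A component of $\Gamma$ with nonnegative Euler characteristic would therefore be a cycle with no punctured vertex. As $G$ is connected, this cycle would be all of $G$. Then $K$ would be a $(2,q)$--torus link, which is not hyperbolic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
Let $\alpha$ be an arc in a component $S$ of $S_{B,i}$, with endpoints on $\bdy S$. Suppose that $f\circ\alpha$ is homotopic, fixing endpoints, into $\bdy M$. Let $\lambda_0$ and $\lambda_1$ be the loops running once around the components of $\bdy S$ at the start and end of $\alpha$. The images of $\lambda_0$ and $\alpha\lambda_1\alpha^{-1}$ are homotopic, as based loops, into one torus of $\bdy M$. So they commute in $\pi_1(M)$. By Theorem~\ref{thm:injective}, the two loops commute in $\pi_1(S)$.

By Lemma~\ref{lemma:euler}, $S$ has a hyperbolic metric with geodesic boundary. In its universal cover, the axes of the two loops are the boundary lines through the two ends of a lift of $\alpha$. Commuting elements have the same axis. So this lift has both ends on one boundary line, and it can be homotoped into that line, fixing endpoints. Projecting to $S$ gives a homotopy of $\alpha$ into $\bdy S$.
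\end{proof}

\end{document}
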